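# Céa's lemma for pressure-robust Stokes discretizations with unchanged matrix, uniformly in the polynomial degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linke, Merdon and Neilan bounded the consistency error of pressure-robust conforming Stokes discretizations by $Ch^s\|\mathbb P\Delta v\|$, assuming an $L^2$ load and $H^{1+s}$ elliptic regularity. We construct an explicit local modification of the load for which this error is bounded by the elementwise best-approximation error of the vorticity alone. The bound holds for every $H^{-1}$ load and in every dimension, with a constant independent of the polynomial degree, the domain and the inf-sup constant. In particular, Taylor–Hood elements of all orders become quasi-optimal and pressure-robust with their standard matrix. For the existing $H(\operatorname{div})$ reconstructions we prove the same bound, at fixed degree, up to a gradient-invariant data oscillation of arbitrarily high order. We also show that our condition on the pressure degree is sharp.

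## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope. Let $\mathcal T$ be a conforming simplicial mesh with element diameters $h_T$, $h=\max h_T$, and shape parameter $\gamma$, the largest ratio of diameter to inradius. The mesh need not be quasi-uniform.

We write $P_r(\mathcal T)$ for the piecewise polynomials of degree at most $r$, with $P_{-1}=\{0\}$. The $L^2$ projection onto this space is $\Pi_r$, and its continuous subspace is $P_r^c(\mathcal T)$. Put $\mathcal L_k=P_k^c(\mathcal T)^d\cap H_0^1(\Omega)^d$. The $L^2(D)$ norm is $\|\cdot\|_D$, and we omit $D=\Omega$.

For $\nu>0$ and $f\in H^{-1}(\Omega)^d$, let $(v,p)\in H_0^1(\Omega)^d\times L_0^2(\Omega)$ solve
$$-\nu\Delta v+\nabla p=f,\qquad \operatorname{div}v=0 .$$
Let $X_h\times Q_h\subset H^1_0(\Omega)^d\times L^2_0(\Omega)$ be a finite element pair with inf-sup constant $\beta$. We consider methods that keep the standard matrix and change only the discrete load $\Lambda_h$:
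$$\nu(\nabla v_h,\nabla w_h)-(p_h,\operatorname{div}w_h)=\Lambda_h(w_h),\qquad (q_h,\operatorname{div}v_h)=0\tag{1}$$
for all $(w_h,q_h)\in X_h\times Q_h$.

Let $Z_h=\{w_h\in X_h:\operatorname{div}w_h\perp Q_h\}$. The velocity $v_h\in Z_h$ is determined by testing with $Z_h$. Let $S_hv$ be the best approximation of $v$ in $Z_h$ for the norm $\|\nabla\cdot\|$. Then
$$\|\nabla(v-v_h)\|^2=\|\nabla(v-S_hv)\|^2+\|\nabla(v_h-S_hv)\|^2 .\tag{2}$$
If $\beta>0$, the standard theory (see [8, §2]) gives
$$\|\nabla(v-S_hv)\|\le(1+\beta^{-1})\inf_{w_h\in X_h}\|\nabla(v-w_h)\|.\tag{3}$$
Only the last term in (2), the *consistency error*, depends on the choice of $\Lambda_h$.

### Known results

**Reconstruction in $H(\operatorname{div})$.** Linke [11] proposed $\Lambda_h(w_h)=(f,I_hw_h)$, where $I_h$ maps $Z_h$ to divergence-free fields. Such operators are constructed in [12] for discontinuous pressures and in [9] for Taylor–Hood and MINI elements. Those analyses require at least $\Delta v\in L^2$.

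The main theorem of Linke, Merdon and Neilan [13, Theorem 7.1] removes that requirement. If $f\in L^2$, the Stokes problem is $H^{1+s}\times H^s$ regular for some $s\in(0,1]$, and $\|w_h-I_hw_h\|\le C_1h\|\nabla w_h\|$, then
$$\|\nabla(v_h-S_hv)\|\le(C_1h+C_2h^s)\|\mathbb P\Delta v\|.\tag{4}$$
Here $\mathbb P$ is the Helmholtz projector and $-\mathbb P\Delta v=\nu^{-1}\mathbb Pf$. The order $h^s$ in (4) reflects neither the polynomial degree nor any local refinement. Low-regularity estimates with data terms are also known for lowest-order nonconforming methods [3, 14].

**Quasi-optimal methods.** The ideal estimate is
$$\|\nabla(v-v_h)\|\le C\inf_{w_h\in X_h}\|\nabla(v-w_h)\|\qquad\text{for all }f\in H^{-1}(\Omega)^d.\tag{5}$$
It is classical for exactly divergence-free pairs. Its nonconforming analogue was obtained by changing only the load by Verfürth and Zanotti [16] for the Crouzeix–Raviart element, and by Kreuzer, Verfürth and Zanotti [7] for discontinuous Galerkin methods. As noted in [7], that approach fails for pairs with a reduced integration of the divergence.

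Kreuzer and Zanotti [8] obtained (5) for conforming pairs that are not divergence-free, including pairs with continuous pressure. They change the matrix as well as the load, through a new augmented Lagrangian formulation.

**Interpolation of the load.** Lederer and Vock [10] recently obtained pressure-robustness for continuous pressures by Nédélec interpolation of $f$. This keeps the matrix and avoids patch problems, but needs additional smoothness.

To our knowledge, (5) was not known for Taylor–Hood elements with the standard matrix and a local modification of the load. The proofs of quasi-optimality just cited also do not provide a degree-uniform constant for these elements.

## 2. New results

Put $\operatorname{Curl}w=\nabla w-(\nabla w)^{\mathsf T}$ and
$$W=\operatorname{Curl}v,\qquad \eta_r(v)=\|W-\Pi_rW\|.$$
For $w\in H_0^1(\Omega)^d$, integration by parts gives $\|\nabla w\|^2=\frac12\|\operatorname{Curl}w\|^2+\|\operatorname{div}w\|^2$. Hence
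$$\|\operatorname{div}w\|\le\|\nabla w\|,\qquad \eta_r(v)\le\sqrt2\inf_{w\in\mathcal L_{r+1}}\|\nabla(v-w)\|.\tag{6}$$

### 2.1 An estimate without data terms

**Theorem 1.** Let $Y=P_r(\mathcal T)$ with $r\ge0$, or $Y=P_r^c(\mathcal T)$ with $r\ge1$. There is an explicit linear operator $E$ on $H_0^1(\Omega)^d$, depending only on $\mathcal T$ and $Y$, with the following properties.

It satisfies $\|\nabla Ew\|\le C\|\nabla w\|$ and enlarges the support of a finite element function by at most one layer of elements. For every conforming pair with $Y\subset Q_h+\mathbb R$, it maps $Z_h$ to divergence-free fields. For every such pair and every $f\in H^{-1}(\Omega)^d$, method (1) with $\Lambda_h(w_h)=\langle f,Ew_h\rangle$ satisfies
$$\boxed{\ \|\nabla(v_h-S_hv)\|\le C\,\eta_r(v).\ }\tag{7}$$
If $\beta>0$, then also
$$\|p-p_h\|\le C\inf_{q\in Y}\|p-q\|+\frac\nu\beta\Big(\|\nabla(v-v_h)\|+C\eta_r(v)\Big).\tag{8}$$
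The constant $C$ depends only on $d$ and $\gamma$. In particular, it is independent of $r$, $\Omega$, $\nu$ and $\beta$.

**Corollary 2.** The method of Theorem 1 satisfies the following estimates, with $C=C(d,\gamma)$.

(a) For the Taylor–Hood pair $X_h=\mathcal L_k$, $Q_h=P^c_{k-1}(\mathcal T)\cap L_0^2$, of any order $k\ge2$, with $r=k-1$,
$$\|\nabla(v-v_h)\|\le C\inf_{z_h\in Z_h}\|\nabla(v-z_h)\|.$$

(b) For Taylor–Hood, for MINI, and for the planar pair $P_2^+/P_1^{\rm disc}$, estimate (5) holds with constant $C+\beta^{-1}$.

(c) For any pair in Theorem 1 with $X_h\supset\mathcal L_{r+1}$,
$$\|\nabla(v-v_h)\|\le(C+\beta^{-1})\inf_{w\in\mathcal L_{r+1}}\|\nabla(v-w)\|.$$
This includes Bernardi–Raugel and all pairs $P_k^+/P_{k-1}^{\rm disc}$.

The inf-sup constant enters (b) and (c) only through (3). We make no claim about its dependence on the degree.

### 2.2 The existing reconstructions

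Let $\mathcal D$ be either the set of elements or the set of vertex stars. With $h_D=\operatorname{diam}D$, define for $m\ge-1$
$$N_m(g)^2=\sum_{D\in\mathcal D}h_D^2\inf_{s\in P_m(D)^d}\|g-s\|_D^2,\qquad \operatorname{osc}_m(f)=\inf_{\phi\in H^1(\Omega)}N_m(f-\nabla\phi).$$
Adding a gradient to $f$ does not change $\operatorname{osc}_m(f)$.

Assume that a linear operator $I_h:X_h\to L^2(\Omega)^d$ satisfies, for some $r\ge0$ and all $w_h\in Z_h$, $\phi\in H^1(\Omega)$ and $g\in L^2(\Omega)^d$,
$$(\nabla\phi,I_hw_h)=0,\qquad |(g,w_h-I_hw_h)|\le C_I\,N_{r-1}(g)\,\|\nabla w_h\|.\tag{R}$$
For $r=0$ this is the assumption of [13], written with the local mesh size. For methods of order $k$, (R) holds with $r=k-1$ for the operators of [12], using elements, and for the Taylor–Hood operators of [9], using stars.

**Theorem 3.** Assume (R), and let $f\in L^2(\Omega)^d$ and $\Lambda_h(w_h)=(f,I_hw_h)$. Then, for every $m\ge-1$,
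$$\|\nabla(v_h-S_hv)\|\le C(d,\gamma,r,m)\,(1+C_I)\Big(\eta_r(v)+\nu^{-1}\operatorname{osc}_m(f)\Big).\tag{9}$$

No elliptic regularity is assumed, and $m$ is not tied to the order of the method. If $f$ is a gradient plus a field in $H^{m+1}(\Omega)^d$, the oscillation is $O(h^{m+2})$, however singular $v$ and $\mathbb Pf$ are. If $f$ is a gradient plus a polynomial, the oscillation vanishes for large $m$.

**Comparison with (4).** Under the regularity assumption of [13], applied to the load $\mathbb Pf$,
$$\eta_r(v)\le Ch^s\|v\|_{H^{1+s}}\le Ch^s\|\mathbb P\Delta v\|,\qquad \nu^{-1}\operatorname{osc}_m(f)\le Ch\|\mathbb P\Delta v\|.$$
So both (7) and (9) imply a bound of the form (4). The proof of Theorem 3 uses no relation between $X_h$ and $\mathcal T$. The hypothesis of [13] with the global $h$ is therefore also covered, by taking for $\mathcal T$ an auxiliary quasi-uniform mesh of size comparable to $h$.

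By (6), the term $\eta_r(v)$ inherits every convergence rate of Lagrange approximation of degree $r+1$, including those on graded and adaptive meshes.

### 2.3 Sharpness

Call a family of load discretizations $f\mapsto\Lambda_h^f$ *local* if there are numbers $\delta_h\to0$ such that $\Lambda_h^f(w_h)=0$ whenever $\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}w_h)>\delta_h$.

**Theorem 4.** Consider a shape-regular, quasi-uniform mesh family with $h\to0$. Suppose that $Q_h\subset P_r(\mathcal T)$ and $X_h\supset\mathcal L_{r+2}$ for a fixed $r\ge0$. For every local load discretization there is $f\in C_c^\infty(\Omega)^d$, with velocity $v\in C_c^\infty(\Omega)^d$, such that
$$\limsup_{h\to0}h^{-(r+1)}\|\nabla(v_h-S_hv)\|>0,\qquad\text{whereas}\quad\inf_{w_h\in X_h}\|\nabla(v-w_h)\|=O(h^{r+2}).$$

Thus $\eta_r$ cannot be replaced by $\eta_{r+1}$ in (7). Moreover, for uniformly stable pairs $\mathcal L_k\times(Y\cap L_0^2)$ on such meshes, a local modification of the load can achieve (5) **if and only if $r\ge k-1$**. For the pair $P_k/P_{k-2}^{\rm disc}$ of [8], a local method must therefore change the matrix.

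### 2.4 Idea of the proof

With the divergence of a matrix taken by rows,
$$f=\nabla p-\nu\operatorname{div}W.\tag{10}$$
A jump of a piecewise polynomial pressure produces a force *normal* to a facet. A jump of a piecewise polynomial antisymmetric matrix produces a *tangential* force. We use this distinction to compute locally from $f$ the part of $p$ that $Y$ does not resolve, up to an error $C\nu\eta_r(v)$. We then subtract its gradient from the load.

## 3. Degree-uniform tools

In Sections 3–5, $a\lesssim b$ means $a\le C(d,\gamma)\,b$. We use the norm
$$\|\ell\|_{-1,D}=\sup_{0\ne w\in H_0^1(D)}\frac{\langle\ell,w\rangle}{\|\nabla w\|_D}=\min\{\|G\|_D:\operatorname{div}G=\ell\text{ in }D\}$$
for scalar and vector distributions. By (6), $\|\nabla q\|_{-1,D}\le\|q\|_D$.

The letter $F$ always denotes an interior facet $F=T^+\cap T^-$. Its unit normal $n_F$ points into $T^+$, and $[q]_F=(q_{T^+}-q_{T^-})|_F$, where $q_T=q|_T$. Let $\omega_F$ be the interior of $T^+\cup T^-$. Let $\omega_T$ be the interior of the union of the elements touching $T$. These elements have comparable diameters, and their number is bounded in terms of $d$ and $\gamma$.

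Any two elements containing a subsimplex $\sigma$ are joined by a chain of elements in which consecutive members share a facet containing $\sigma$. To see this, take a point in the relative interior of $\sigma$. Since $\Omega$ is Lipschitz, the point has arbitrarily small neighbourhoods whose intersection with $\Omega$ is connected. Removing the $(d-2)$-skeleton leaves this intersection connected.

### 3.1 Potentials on an element

We use the following result of Costabel and McIntosh [4]. Let $\hat T$ be the reference simplex, and let $\theta$ be a smooth function of integral one supported in a ball inside $\hat T$. The regularized Poincaré operator
$$\hat Rf(x)=\int\theta(y)\int_0^1(x-y)\cdot f\big(y+t(x-y)\big)\,dt\,dy$$
extends boundedly from $H^{-1}(\hat T)^d$ to $L^2(\hat T)$, and $\hat R\nabla q=q-\int\theta q$. The formula shows that it maps $P_{r-1}^d$ into $P_r$.

Transport $f$ affinely as a one-form. This gives operators $R_T$, independent of $r$, with
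$$\|R_Tf\|_T\lesssim\|f\|_{-1,T},\qquad R_T\nabla q-q\in\mathbb R\ \ \text{for } q\in L^2(T),\qquad R_TP_{r-1}(T)^d\subset P_r(T).\tag{11}$$

### 3.2 Extracting a jump from a distribution

The next lemma adapts the averaging device used for polynomial trace liftings by Babuška and Suri [2].

**Lemma 5.** There is a linear operator $L_F:H^{-1}(\omega_F)\to L^2(T^+)$ with $\|L_F\ell\|_{T^+}\lesssim\|\ell\|_{-1,\omega_F}$ such that, for every $r\ge0$:

1. If $G\in P_r(\mathcal T)^d$, then $L_F\operatorname{div}G$ belongs to $P_r(T^+)$ and has trace $[G]_F\cdot n_F$ on $F$.
2. If $s\in P_{r-1}(\mathcal T)$, then $L_Fs$ belongs to $P_r(T^+)$ and vanishes on $F$.

The divergence in item 1 is distributional.

*Proof.* Let $z$ be the vertex of $T^+$ opposite $F$. Let $\lambda$ be its barycentric coordinate, extended affinely to $\mathbb R^d$. Let $\psi\in H_0^1(\omega_F)$ be the product of the hat functions of the vertices of $F$, scaled so that $\int_F\psi=1$ and extended by zero. Then $|\nabla\psi|\lesssim h_{T^+}^{-d}$.

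For $x\in T^+$ put
$$\Phi_x(y)=x+\lambda(x)(y-z).$$
Write $x=(1-\lambda(x))x_F+\lambda(x)z$ with $x_F\in F$. Then $\Phi_x$ is the homothety with centre $x_F$ and ratio $\lambda(x)$, so it maps each of $T^\pm$ into itself. For $x$ in the interior of $T^+$ define
$$L_F\ell(x)=\lambda(x)^{1-d}\,\langle\ell,\psi\circ\Phi_x^{-1}\rangle .$$
For $G\in L^2(\omega_F)^d$, a change of variables gives
$$L_F\operatorname{div}G(x)=-\int_{\omega_F}G(\Phi_x(y))\cdot\nabla\psi(y)\,dy.\tag{12}$$
For fixed $y$, the affine map $x\mapsto\Phi_x(y)$ has determinant $1+\nabla\lambda\cdot(y-z)=\lambda(y)$. Minkowski's inequality yields
$$\|L_F\operatorname{div}G\|_{T^+}\le\|G\|_{\omega_F}\int_{\omega_F}|\lambda(y)|^{-1/2}|\nabla\psi(y)|\,dy\lesssim\|G\|_{\omega_F}.$$
The last step holds because $h_{T^+}|\lambda(y)|$ is comparable to the distance from $y$ to the hyperplane of $F$. Minimizing over $G$ proves the bound.

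If $G\in P_r(\mathcal T)^d$, the integrand of (12) is, for each $y$, a polynomial of degree at most $r$ in $x$. For $x\in F$ we have $\Phi_x(y)=x$. Since $\int_{T^\pm}\nabla\psi=\mp n_F$, item 1 follows. Item 2 follows from
$$L_Fs(x)=\lambda(x)\int_{\omega_F}s(\Phi_x(y))\,\psi(y)\,dy.\qquad∎$$

### 3.3 Lifting jumps in $L^2$

Let $r\ge1$. For a subsimplex $\sigma$ of dimension less than $d$ and $\tau\in P_r(\sigma)$, define
$$|\tau|_\sigma=\min\big\{|T|^{-1/2}\|u\|_T:\ u\in P_r(T),\ u|_\sigma=\tau\big\},$$
where $T\supset\sigma$ is an element. By affine invariance, the choice of $T$ is immaterial. Restriction to a smaller subsimplex does not increase this norm.

Let $\mathring P_r(\sigma)$ consist of the polynomials vanishing on the relative boundary of $\sigma$. For a vertex, $\mathring P_r(\sigma)=\mathbb R$.

Degree-uniform $L^2$ decompositions on triangles and tetrahedra are due to Ainsworth and Jiang [1]. We give a direct proof of the version we need, valid in every dimension.

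**Lemma 6.** There is a linear map $\mathcal E_\sigma:\mathring P_r(\sigma)\to P_r^c(\mathcal T)$ such that $\mathcal E_\sigma\tau=\tau$ on $\sigma$, $\mathcal E_\sigma\tau=0$ on every element or subsimplex not containing $\sigma$, and
$$|T|^{-1/2}\|\mathcal E_\sigma\tau\|_T\le4^d\,|\tau|_\sigma\qquad\text{for all }T\supset\sigma.$$

*Proof.* Let $S$ be the vertex set of $\sigma$, and put $\alpha=d-|S|\ge0$.

*Step 1: an operator in one variable.* The Jacobi polynomials $\pi_m(t)=P_m^{(\alpha,0)}(2t-1)$ are orthogonal in $L^2((0,1),(1-t)^\alpha dt)$. They have squared norms $(2m+\alpha+1)^{-1}$, and $\pi_m(0)=(-1)^m$ and $\pi_m(1)>0$. Define a linear operator on polynomials by
$$A\pi_0=t,\qquad A\pi_m=c_m(\pi_m+\pi_{m-1}),\qquad c_m=\frac{\pi_m(1)}{\pi_m(1)+\pi_{m-1}(1)}\in(0,1)\quad(m\ge1).$$
Then
$$(Ag)(0)=0,\qquad (Ag)(1)=g(1),\qquad \deg Ag\le\max(1,\deg g).$$
For $g=\sum g_m\pi_m$, write
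$$Ag=g_0t+\sum_{m\ge1}c_mg_m\pi_m+\sum_{m\ge1}c_mg_m\pi_{m-1}.$$
In the weighted norm, $\|\pi_{m-1}\|^2\le3\|\pi_m\|^2$. Orthogonality therefore gives $\|Ag\|\le(2+\sqrt3)\|g\|\le4\|g\|$.

*Step 2: the minimal extension.* Fix $T\supset\sigma$, with barycentric coordinates $\lambda_j$. Let $u$ be the unique minimizer in the definition of $|\tau|_\sigma$. It depends linearly on $\tau$.

Put $\mu=1-\sum_{j\in S}\lambda_j$. For $i\notin S$ write $\lambda_i=\mu\xi_i$, with $\xi$ in a standard simplex. Averaging $u$ over $\xi$ preserves the degree bound and the trace on $\sigma=\{\mu=0\}$, and does not increase the norm. By uniqueness, $u=U((\lambda_j)_{j\in S})$ for a polynomial $U$ of degree at most $r$. In these variables, the normalized measure on $T$ has density proportional to $\mu^\alpha$.

*Step 3: imposing zero traces.* Fix $j\in S$ and put
$$\lambda'=(\lambda_l)_{l\in S\setminus\{j\}},\qquad \rho=1-\sum_{l\in S\setminus\{j\}}\lambda_l,\qquad t=\lambda_j/\rho .$$
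Let $A_jU$ be the result of applying $A$ in the variable $t$, with $\lambda'$ fixed. Since $\mu=\rho(1-t)$, Step 1 gives $\|A_jU\|_T\le4\|U\|_T$.

We check that $A_jU$ is a polynomial of degree at most $r$. Write $U=\sum_{a=0}^r\lambda_j^aU_a(\lambda')$ with $\deg U_a\le r-a$. Then
$$A_jU=\frac{\lambda_j}{\rho}\,U_0(\lambda')+\sum_{a=1}^r\rho^a\,(At^a)(\lambda_j/\rho)\,U_a(\lambda').$$
Each term in the sum is a polynomial of degree at most $r$, because $\deg At^a\le a$. If $|S|=1$, the first term is a multiple of $\lambda_j$, and $r\ge1$. If $|S|\ge2$, the set $\{\lambda_j=0,\ \rho=0\}$ is a facet of $\sigma$, on which $\tau$ vanishes. Hence $\rho$ divides $U_0$, and the first term is again a polynomial of degree at most $r$.

The polynomial $A_jU$ equals $\tau$ on $\sigma$, where $t=1$, and vanishes where $\lambda_j=0$. If $U$ vanishes where $\lambda_l=0$ for some $l\in S\setminus\{j\}$, so does $A_jU$. Applying the operators $A_j$, $j\in S$, in succession gives a polynomial $\tilde U$ divisible by $\prod_{j\in S}\lambda_j$. It has trace $\tau$, and $\|\tilde U\|_T\le4^d\|u\|_T$.

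Finally put $\mathcal E_\sigma\tau=\tilde U((\lambda_j)_{j\in S})$, where the $\lambda_j$ are now the global hat functions. This function is continuous and has the required zeros. Its normalized norm is the same on all elements containing $\sigma$. ∎

**Lemma 7.** There is a linear map $M:\prod_FP_r(F)\to P_r(\mathcal T)$ such that
$$\|M\tau\|_T\lesssim|T|^{1/2}\sum_{F\cap T\ne\emptyset}|\tau_F|_F$$
for all $\tau$, and $q-M[q]\in P_r^c(\mathcal T)$ for all $q\in P_r(\mathcal T)$. Here $[q]=([q]_F)_F$.

*Proof.* For $u\in P_r(\sigma)$ define, by induction on $\dim\sigma<d$,
$$b_\sigma u=u-\sum_{\sigma'\subsetneq\sigma}\big(\mathcal E_{\sigma'}b_{\sigma'}u\big)\big|_\sigma ,$$
where $b_{\sigma'}$ acts on the restriction of $u$ to $\sigma'$. On a proper subsimplex $\sigma''$ of $\sigma$, only the terms with $\sigma'\subset\sigma''$ survive. By the definition of $b_{\sigma''}$, they sum to $u$. Hence $b_\sigma u\in\mathring P_r(\sigma)$, and the induction is well defined. Lemma 6 gives $|b_\sigma u|_\sigma\le C(d)|u|_\sigma$. The same argument shows that, for $u\in P_r(T)$,
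$$u=\sum_{\sigma\subsetneq T}\mathcal E_\sigma b_\sigma u\quad\text{on }\partial T.\tag{13}$$

For each $\sigma$ choose an element $T_\sigma\supset\sigma$. For each $T\supset\sigma$ choose a chain from $T_\sigma$ to $T$, without repetitions, through facets containing $\sigma$. Telescoping gives numbers $\epsilon_{T,\sigma,F}\in\{0,\pm1\}$ such that
$$(q_T-q_{T_\sigma})|_\sigma=\sum_{F\supset\sigma}\epsilon_{T,\sigma,F}\,[q]_F|_\sigma\qquad\text{for all }q\in P_r(\mathcal T).$$
Define
$$(M\tau)|_T=\sum_{\sigma\subsetneq T}\ \sum_{F\supset\sigma}\epsilon_{T,\sigma,F}\,\mathcal E_\sigma b_\sigma\tau_F .$$
The bound follows from Lemma 6 and the bound on $b_\sigma$. By (13), on every $\partial T$ the function $(q-M[q])|_T$ agrees with the globally continuous function $\sum_\sigma\mathcal E_\sigma b_\sigma q_{T_\sigma}$. Hence $q-M[q]$ is continuous. ∎

## 4. A local potential operator

**Proposition 8.** Let $Y$ be as in Theorem 1. There are a linear operator $K:H^{-1}(\Omega)^d\to L^2(\Omega)$ and a projection $J$ of $L^2(\Omega)$ onto $Y$ such that:

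- **(K1)** $\|Kf\|_T\lesssim\|f\|_{-1,\omega_T}$ for every $T$, and $\|Kf\|\lesssim\|f\|_{-1}$.
- **(K2)** $K\nabla q=q-Jq$ for all $q\in L^2(\Omega)$.
- **(K3)** $K\operatorname{div}W_h=0$ for all antisymmetric $W_h\in P_r(\mathcal T)^{d\times d}$.
- **(K4)** $Ks=0$ for all $s\in P_{r-1}(\mathcal T)^d$.

*Proof.* Define $K_0$ elementwise by
$$(K_0f)|_T=(1-\Pi_r)R_T\big(f|_{\operatorname{int}T}\big).$$
By (11), $\|K_0f\|_T\lesssim\|f\|_{-1,T}$ and $K_0\nabla q=q-\Pi_rq$. Also by (11), $K_0$ annihilates the loads in (K3) and (K4), since these are polynomials of degree at most $r-1$ inside each element. If $Y=P_r(\mathcal T)$, take $K=K_0$ and $J=\Pi_r$.

If $Y=P_r^c(\mathcal T)$, define
$$\tau_F(f)=\Big(\Pi_rL_F\big(n_F\cdot(f-\nabla K_0f)\big)\Big)\Big|_F,\qquad Kf=K_0f+M\tau(f),\tag{14}$$
where $\Pi_r$ acts on $T^+$. Put $Jq=\Pi_rq-M[\Pi_rq]$. By Lemma 7, $J$ is a projection onto $Y$.

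By Lemma 5 and the definition of $|\cdot|_F$,
$$|T^+|^{1/2}\,|\tau_F(f)|_F\lesssim\|f-\nabla K_0f\|_{-1,\omega_F}\lesssim\|f\|_{-1,\omega_F}.$$
Lemma 7 now gives the local bound in (K1).

For $f=\nabla q$ we have $n_F\cdot(f-\nabla K_0f)=\operatorname{div}(n_F\Pi_rq)$. Lemma 5 gives $\tau_F(f)=[\Pi_rq]_F$. Hence $K\nabla q=q-\Pi_rq+M[\Pi_rq]$, which is (K2).

For $f=\operatorname{div}W_h$ we have $K_0f=0$ and $n_F\cdot f=\operatorname{div}(W_h^{\mathsf T}n_F)$. By Lemma 5 and antisymmetry,
$$\tau_F(f)=n_F\cdot[W_h]_F\,n_F=0 .$$
This proves (K3). Property (K4) follows from item 2 of Lemma 5.

For the global bound in either case, write $f=\operatorname{div}G$ with $\|G\|=\|f\|_{-1}$. Then
$$\|Kf\|^2\lesssim\sum_T\|G\|_{\omega_T}^2\lesssim\|f\|_{-1}^2.\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Define $Ew\in H_0^1(\Omega)^d$ by duality:
$$\langle f,Ew\rangle=\langle f,w\rangle+(Kf,\operatorname{div}w)\qquad\text{for all }f\in H^{-1}(\Omega)^d.\tag{15}$$
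The method is thus the classical one applied to the load $f-\nabla Kf$. Stability and locality of $E$ follow from (K1).

Taking $f=\nabla q$ in (15) and using (K2) gives
$$(q,\operatorname{div}Ew)=(Jq,\operatorname{div}w)\qquad\text{for all }q\in L^2(\Omega).$$
Since $Jq\in Q_h+\mathbb R$, it follows that $\operatorname{div}Ew_h=0$ for $w_h\in Z_h$.

Now apply $K$ to (10). By (K1)–(K3),
$$p-Kf=Jp+\nu\varepsilon,\qquad \varepsilon=K\operatorname{div}(W-\Pi_rW),\qquad\|\varepsilon\|\lesssim\eta_r(v).$$
By (15), the discrete load equals $\nu(\nabla v,\nabla w_h)-(p-Kf,\operatorname{div}w_h)$. Equation (1) therefore becomes
$$\nu(\nabla(v-v_h),\nabla w_h)=(Jp-p_h+\nu\varepsilon,\operatorname{div}w_h)\qquad\text{for all }w_h\in X_h.\tag{16}$$
Choose $w_h=S_hv-v_h\in Z_h$. The term $Jp-p_h$ drops out, and
$$\|\nabla w_h\|^2=(\varepsilon,\operatorname{div}w_h)\le\|\varepsilon\|\,\|\nabla w_h\|.$$
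This proves (7).

Let $c$ be the mean of $Jp$, so that $Jp-c\in Q_h$. The inf-sup condition and (16) give
$$\beta\|Jp-c-p_h\|\le\nu\big(\|\nabla(v-v_h)\|+\|\varepsilon\|\big).$$
Since $p$ has mean zero, for every $q\in Y$ we have
$$\|p-Jp+c\|\le\|p-Jp\|=\|K\nabla(p-q)\|\lesssim\|p-q\|.$$
These two estimates prove (8). ∎

**Proof of Corollary 2.** For Taylor–Hood, $S_hv\in\mathcal L_{r+1}$. By (6), $\eta_r(v)\le\sqrt2\|\nabla(v-S_hv)\|$, so (a) follows from (2) and (7). Part (c) follows from (2), (3), (6) and (7), and it contains the Taylor–Hood case of (b).

For the other two pairs in (b), take $r=1$. Their local velocity space is $P_k(T)^d+b_T\mathbb R^d$, where $b_T$ is the product of the barycentric coordinates. Here $k=1$ for MINI, and $k=d=2$ for $P_2^+$. In both cases $\deg b_T=d+1>k$.

Suppose $w=u+b_Ta$, with $u\in P_k(T)^d$, is divergence-free. The top-degree part of $\operatorname{div}w=0$ says that $\prod_j(\nabla\lambda_j\cdot x)$ is constant in the direction $a$. A nonzero product of linear forms has this property only if each form vanishes at $a$. Thus $a=0$.

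On the reference element, the seminorm $\|(1-\Pi_1)\nabla w\|$ therefore vanishes whenever $\|\operatorname{div}w\|$ does. By finite dimensionality and the Piola transformation,
$$\|(1-\Pi_1)\nabla w_h\|_T\lesssim\|\operatorname{div}w_h\|_T=\|\operatorname{div}(v-w_h)\|_T\qquad\text{for all }w_h\in X_h.$$
Hence $\eta_1(v)\lesssim\|\nabla(v-w_h)\|$ for every $w_h\in X_h$. Now (2), (3) and (7) give (b). ∎

**Remark (evaluation).** The function $Ew_h$ need not be formed, since (15) uses only $Kf$. Suppose $f=f_0+\operatorname{div}G$ with piecewise polynomial $f_0$ and $G$. Then every step in (14) is an operation on polynomials, given the moments of $\theta$, and no patch problem is solved. For fixed degrees the work is proportional to the number of elements. For general data, replacing $f$ by an approximation $\tilde f$ changes $\nabla v_h$ by at most $C\nu^{-1}\inf_{q\in L^2}\|f-\tilde f-\nabla q\|_{-1}$ in $L^2$, because $E$ is stable and maps $Z_h$ to divergence-free fields.

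## 6. Proof of Theorem 3

The argument uses residual estimates in an a priori analysis, in the spirit of Gudi [5]. In this section constants may also depend on $r$ and $m$. Since $\operatorname{osc}_m$ is nonincreasing in $m$, we may assume $m\ge\max(r-1,0)$.

Fix $\phi\in H^1(\Omega)$ and put
$$g=f-\nabla\phi,\qquad q=p-\phi,\qquad W_h=\Pi_rW,\qquad \delta=\nu\eta_r(v)+N_m(g).$$
For either choice of $\mathcal D$, the elementwise Poincaré inequality gives
$$\|g-\Pi_mg\|_{-1}^2\lesssim\sum_Th_T^2\|g-\Pi_mg\|_T^2\lesssim N_m(g)^2.\tag{17}$$

**Step 1: an equivalent load with small pressure.** Take $K$ and $J$ from Proposition 8 for the space $Y=P_{m+1}^c(\mathcal T)$. Since $\nabla q=g+\nu\operatorname{div}W$, properties (K2)–(K4) give
$$e:=q-Jq=K(g-\Pi_mg)+\nu K\operatorname{div}(W-W_h).$$
By (K1) and (17), $\|e\|\lesssim\delta$. Because $Jq$ is a continuous piecewise polynomial, $\phi+Jq\in H^1(\Omega)$. Thus
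$$g^*:=f-\nabla(\phi+Jq)=-\nu\Delta v+\nabla e$$
belongs to $L^2(\Omega)^d$.

For $w_h\in Z_h$, (R) gives $(f,I_hw_h)=(g^*,I_hw_h)$. Therefore
$$\nu(\nabla(v_h-S_hv),\nabla w_h)=(g^*,I_hw_h-w_h)-(e,\operatorname{div}w_h),$$
and so
$$\nu\|\nabla(v_h-S_hv)\|\le C_IN_{r-1}(g^*)+\|e\|.\tag{18}$$
It remains to prove $N_{r-1}(g^*)\lesssim\delta$.

**Step 2: elements.** Define $s_h\in P_{r-1}(\mathcal T)^d$ by $s_h|_T=-\nu\operatorname{div}(W_h|_T)$. Inside each element,
$$g^*-s_h=\nabla e-\nu\operatorname{div}(W-W_h),\qquad g^*-\Pi_mg^*=g-\Pi_mg .$$
Apply the inverse inequality $h_T\|u\|_T\lesssim\|u\|_{-1,T}$, valid for $u\in P_m(T)^d$, to $u=\Pi_mg^*-s_h$. With Friedrichs' inequality this gives
$$h_T\|g^*-s_h\|_T\lesssim\|e\|_T+\nu\|W-W_h\|_T+h_T\|g-\Pi_mg\|_T .$$
Summing the squares yields $N_{r-1}(g^*-s_h)\lesssim\delta$. If $\mathcal D$ consists of elements, or if $r=0$, then $N_{r-1}(s_h)=0$ and the required bound follows.

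**Step 3: stars.** We show that $N_{r-1}(s_h)\lesssim\delta$ also when $\mathcal D$ consists of vertex stars.

Let $B$ be a ball cut in half by a hyperplane. Let $u$ be equal to polynomials $u^\pm\in P_r$ on the two halves. Write $\|\cdot\|_{-2,B}$ for the norm dual to $\|D^2\cdot\|_B$ on $H_0^2(B)$. Then
$$\|u^+-u^-\|_B\lesssim\inf_{P\in P_m(B)}\|\Delta u-P\|_{-2,B}.\tag{19}$$
Indeed, both sides are seminorms on a finite-dimensional space. If the right side vanishes, $u$ is smooth by Weyl's lemma, so $u^+=u^-$. Rigid motions and scaling show that the constant does not depend on the ball or the hyperplane.

Let $D$ be the star of a vertex, and let $F$ be an interior facet containing that vertex. Choose a ball $B\subset\omega_F$ centred at the barycentre of $F$, with radius comparable to $h_D$. Since $\operatorname{Curl}g=-\nu\Delta W$, for every $s\in P_m(D)^d$ we have
$$\nu\Delta W_h+\operatorname{Curl}s=-\nu\Delta(W-W_h)-\operatorname{Curl}(g-s)\quad\text{in }B.$$
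Applying (19) to each entry of $W_h$ gives
$$\nu\|W_h^+-W_h^-\|_B\lesssim\delta_D:=\nu\|W-W_h\|_D+h_D\inf_{s\in P_m(D)^d}\|g-s\|_D .$$
Here $W_h^\pm$ are the polynomial extensions of $W_h|_{T^\pm}$. Norms of polynomials on $B$ and on $D$ are uniformly equivalent. An inverse inequality therefore gives $h_D\|s_h^+-s_h^-\|_D\lesssim\delta_D$.

Following chains of facets in the star, we obtain
$$h_D\inf_{s\in P_{r-1}(D)^d}\|s_h-s\|_D\lesssim\delta_D .$$
Since $\sum_D\delta_D^2\lesssim\delta^2$, this gives $N_{r-1}(s_h)\lesssim\delta$.

In all cases $N_{r-1}(g^*)\lesssim\delta$. Insert this into (18) and take the infimum over $\phi$ to obtain (9). ∎

**Remark.** The data term in (9) cannot simply be omitted, by an argument of Veeser and Zanotti [15]. Without it we would have $\|\nabla v_h\|\le C\|\nabla v\|$ for all $f\in L^2$. Then $f\mapsto(f,I_hw_h)$ would be bounded in the $H^{-1}$ norm for each $w_h\in Z_h$. This forces $I_hZ_h\subset H_0^1(\Omega)^d$, which fails in general for $H(\operatorname{div})$ reconstructions.

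## 7. Proof of Theorem 4

Constants in this section are independent of $h$.

**Step 1: two flows that are force-free in a ball.** Let $H_1$ and $H_2$ be the real and imaginary parts of $(x_1+ix_2)^{r+1}$. For $a=1,2$, choose a polynomial $\Psi_a(x_1,x_2)$ whose Laplacian is a harmonic conjugate of $H_a$. By the Cauchy–Riemann equations,
$$\Delta(\partial_2\Psi_a,-\partial_1\Psi_a,0,\dots,0)=\nabla H_a .$$
Fix a ball $B$ with $\overline{2B}\subset\Omega$, and $\chi\in C_c^\infty(\Omega)$ equal to one on $2B$. Put
$$v^a=(\partial_2(\chi\Psi_a),-\partial_1(\chi\Psi_a),0,\dots,0),\qquad f^a=-\nu\Delta v^a+\nu\nabla(\chi H_a).$$
Then $v^a$ is the Stokes velocity for the load $f^a$, and $f^a=0$ on $2B$.

Let $h$ be small, and let $w\in Z_h$ be supported in $B$. Locality and (1) give $(\nabla v_h^a,\nabla w)=0$. Hence
$$(\nabla(S_hv^a-v_h^a),\nabla w)=(\nabla v^a,\nabla w)=(H_a,\operatorname{div}w).\tag{20}$$

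**Step 2: test functions.** We use tangential edge fields, as in stability proofs for Taylor–Hood elements (cf. [6]). Let $\mathcal G$ be the set of edges all of whose adjacent elements lie in $B$. For $e=[y,z]\in\mathcal G$, with hat functions $\lambda_y$ and $\lambda_z$, put
$$t_e=\frac{z-y}{|e|},\qquad\rho=\lambda_y+\lambda_z,\qquad\xi=\frac{\lambda_z}{\rho},\qquad b(\xi)=(\xi(1-\xi))^{r+1},$$
and define
$$w_e=\rho^{r+2}\,b^{(r)}(\xi)\,t_e .$$
The polynomial $b^{(r)}$ has degree $r+2$ and vanishes at $0$ and $1$. Thus $w_e$ is a homogeneous polynomial of degree $r+2$ in $(\lambda_y,\lambda_z)$, divisible by $\lambda_y\lambda_z$. It belongs to $\mathcal L_{r+2}$, is supported on the elements containing $e$, and satisfies $\|\nabla w_e\|^2\lesssim h^{d-2}$.

Slice an element $T\supset e$ into segments parallel to $e$. On each segment $\rho$ is constant, the length is $\rho|e|$, and $\xi$ runs from $0$ to $1$. For a polynomial $q$, integrating by parts $r+1$ times gives
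$$\int_{\rm segment}q\,\operatorname{div}w_e=(-1)^{r+1}\rho^{r+2}(\rho|e|)^{r+1}\int_0^1b(\xi)\,\partial_{t_e}^{r+1}q\,d\xi .$$
It follows that $\operatorname{div}w_e\perp P_r(\mathcal T)$, so $w_e\in Z_h$. It also follows that
$$(H_a,\operatorname{div}w_e)=(-1)^{r+1}\kappa_e\,c_{e,a},\qquad \kappa_e\gtrsim h^{d+r},\qquad c_{e,a}=\partial_{t_e}^{r+1}H_a\in\mathbb R .$$

**Step 3: the lower bound.** We have
$$c_{e,1}^2+c_{e,2}^2=((r+1)!)^2\,(t_{e,1}^2+t_{e,2}^2)^{r+1}.$$
By shape regularity, every element has an edge with $|t_{e,1}|\gtrsim1$. Put $\Sigma_a=\sum_{e\in\mathcal G}c_{e,a}^2$. Then $\Sigma_1+\Sigma_2\gtrsim h^{-d}$ for small $h$.

Test (20) with $w=\sum_{e\in\mathcal G}c_{e,a}w_e$. The supports have bounded overlap, so
$$\|\nabla(v_h^a-S_hv^a)\|\gtrsim\frac{h^{d+r}\,\Sigma_a}{h^{d/2-1}\,\Sigma_a^{1/2}}\gtrsim h^{r+1}$$
for at least one $a\in\{1,2\}$. The same index $a$ occurs along a sequence $h\to0$, which proves the first assertion. The second follows by Lagrange interpolation of the smooth field $v^a$ in $\mathcal L_{r+2}$. ∎
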